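\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Essentially Reductive Hilbert Modules and the Levi Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a generic smooth closed connected real hypersurface in ${\bb C}^m$, and let $q$ be the largest number of negative eigenvalues of its Levi form. We determine the indices of the essentially reductive Hilbert modules with essential spectrum $X$. Every integer $k$ occurs if $2q<m$, exactly those with $(-1)^qk\ge0$ occur if $2q=m$, and only zero occurs if $2q>m$. When $X$ is a sphere, this gives the range of the $K$-homology invariant and decides which essentially normal $m$-tuples with essential spectrum $X$ are compact perturbations of commuting ones. For $m=2$ neither smoothness nor genericity is needed, and a positive index occurs precisely when $X$ bounds a pseudoconvex domain.
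\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A commuting $m$-tuple $T=(T_1,\dots,T_m)$ of bounded operators makes the separable Hilbert space ${\cl M}$ on which it acts a Hilbert module over ${\bb C}[z_1,\dots,z_m]$. The module is essentially reductive if the commutators $[T_i^*,T_j]$ are compact. The images of the $T_i$ in the Calkin algebra are then commuting normal elements. They have a joint spectrum $X_{\cl M}\subset{\bb C}^m$ and define a class $[{\cl M}]$ in $K_1(X_{\cl M})$. By the theory of Brown, Douglas and Fillmore \cite{BDF}, these two invariants determine $T$ up to unitary equivalence and compact perturbation.

In \cite{D} Douglas studied $[{\cl M}]$ for commuting weighted shifts and their monomial submodules and quotients. The conjecture of Arveson behind that paper has recently been proved \cite{BD}, \cite{DFT}, so the invariant is now defined for all graded quotients of the $m$-shift space. We take up the complementary question of which values it can have. In \cite[Section 5]{D} the class of an extension over a sphere is read off from a Koszul complex, with the proviso that the extension have commuting generators. Every class in $K_1(X)$ has generators that commute modulo the compacts, and the problem is to decide when they can be made to commute exactly. It arises as soon as $m\ge2$, which we assume throughout.

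The standard examples come from pseudoconvex domains, whose Bergman modules are often essentially reductive and have index one (cf.\ \cite{BdM}, \cite{SSU}, \cite{EP}). For an arbitrary smooth domain, Baum, Douglas and Taylor \cite{BDT} represent the corresponding class by Toeplitz operators on the kernel of a Dirac operator, but these need only commute modulo the compacts. In the other direction, the Koszul homology of a commuting tuple is coherent off the essential spectrum, so its index data are carried by analytic sets (cf.\ \cite{CP}, \cite{L}, \cite{EP}). If $X$ bounds a domain $V$, this puts no restriction on the index, since $V$ is itself an analytic subset of ${\bb C}^m\setminus X$. One might therefore expect every index to occur.

We show that the answer is governed instead by the Levi form. Let $X$ be the smooth connected boundary of a bounded domain $V$, and let $q$ be the largest number of negative Levi eigenvalues at a point of $X$. Our principal result, Theorem \ref{main}, states that for generic $X$ a module with essential spectrum $X$ can have Koszul homology of positive rank on $V$ exactly in the degrees
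\[
q\le n\le m-q .
\]
In these degrees the ranks can be prescribed freely, with the module essentially reductive. If $X$ is a sphere, the classes of essentially reductive modules therefore make up all of $K_1(X)\cong{\bb Z}$ when $2q<m$, a half-line when $2q=m$, and only zero when $2q>m$. Thus they need not form a group, and they change when the sphere is deformed. For example, on the star-shaped five-sphere
\[
|z_1|^4-|z_1|^2+|z_2|^4-|z_2|^2+|z_3|^2=1
\]
no nontrivial extension has commuting lifts of the coordinate functions. For $m=2$ we need no regularity at all (Theorem \ref{pairs}). For $m\ge3$ we do not settle every nongeneric hypersurface, nor compact sets in general.

The modules are constructed in Section 1 as spaces of harmonic $(0,n)$-forms with no boundary condition. The restrictions, which hold for all commuting tuples, take up Sections 2--4. There we continue Koszul cycles through the essential spectrum and show that they cannot survive on the far side. Partial pseudoconvexity appears in the theory of the Taylor spectrum in work of S\l odkowski \cite{Sl}, and the vanishing of local cohomology that we use is of the kind found by Andreotti and Grauert \cite{AG}. The difficulty is that the homology sheaves may be arbitrarily singular as one approaches $X$. We deal with this by combining extension theorems of Rothstein and Siu with a linear dependence argument modeled on the classical proof of E.~E.~Levi's theorem on meromorphic functions.

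\section{Complexes and Essential Reductivity}

For a Hilbert module ${\cl M}$ set $K_n={\cl M}\otimes\Lambda^n{\bb C}^m$, $0\le n\le m$. Let $d(\lambda)\colon K_n\to K_{n-1}$ be the Koszul differential of $\lambda-T$, and let $H_n(\lambda)$ be the homology. The essential spectrum $\sigma_e({\cl M})$ is the set of $\lambda$ for which some $H_n(\lambda)$ is infinite dimensional. We recall some standard facts (cf.\ \cite{C}, \cite{EP}).

The set $\sigma_e({\cl M})$ is compact, it equals $X_{\cl M}$ if ${\cl M}$ is essentially reductive, and the complex is exact for large $\lambda$. Let ${\cl K}$ be the complex of sheaves of holomorphic $K_n$-valued functions on ${\bb C}^m$, with $K_n$ in cohomological degree $-n$. Off $\sigma_e({\cl M})$ it is locally the direct sum of a contractible complex and a complex of free sheaves of finite rank. Hence its homology sheaves ${\cl H}_n$ are coherent there. On a domain $V$ disjoint from $\sigma_e({\cl M})$, the rank $b_n$ of ${\cl H}_n$ equals $\dim H_n(\lambda)$ for $\lambda$ outside a proper analytic subset. We call $b_0,\dots,b_m$ the \emph{Betti numbers} and $\sum(-1)^nb_n$ the \emph{index} of ${\cl M}$ on $V$. Finally, the transposes of the $T_i$ define a module ${\cl M}^t$ on the dual space, whose Koszul complex is dual to that of ${\cl M}$. It has the same essential spectrum, and its $n$th Betti number is $b_{m-n}$.

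Now let $V$ be a bounded domain and $\varphi$ a smooth real function on $V$. Let $L^j$ be the space of $(0,j)$-forms on $V$ that are square integrable with weight $e^{-\varphi}$. The operator $\db$ has a maximal realization $\db_{\max}$, defined in the sense of distributions, and a minimal one $\db_{\min}$, the closure from compactly supported smooth forms. Fix $n$, and let $D^j\subset L^j$ be the domain of $\db_{\min}$ for $j<n$ and of $\db_{\max}$ for $j\ge n$. Then
\begin{equation}\label{cx}
0\longrightarrow D^0\longrightarrow D^1\longrightarrow\cdots\longrightarrow D^m\longrightarrow0
\end{equation}
is a complex of modules over the polynomials. Let $Z$ and $B$ be the kernel and the range in degree $n$.

\begin{thm}\label{build}
Suppose that $B$ is closed, that \eqref{cx} has finite dimensional cohomology in every degree other than $n$, and that $(I-P_Z)\bar z_iP_Z$ and $(I-P_B)\bar z_iP_B$ are compact for all $i$, where $P_Z$ and $P_B$ are the orthogonal projections. Then ${\cl M}=Z/B$ is essentially reductive, $X_{\cl M}\subset\partial V$, and on $V$ we have $b_n=1$ and $b_j=0$ for $j\ne n$.
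\end{thm}

\begin{proof}
Since $Z$ and $B$ are invariant under the $z_i$, the projection $P=P_Z-P_B$ commutes with each $z_i$ modulo the compacts. Hence $f\mapsto PfP$ is a $*$-homomorphism from $C(\ovl V)$ to the Calkin algebra of $Z\ominus B\cong{\cl M}$, and ${\cl M}$ is essentially reductive. Forms in $Z\ominus B$ are annihilated by $\db$ and by its formal adjoint. By interior ellipticity, $fP$ is compact when $f$ has compact support in $V$. The homomorphism therefore factors through $C(\partial V)$, and $X_{\cl M}\subset\partial V$.

Take $\lambda\in V$ outside the finite set formed by the joint spectra of the other cohomology modules of \eqref{cx}. Form the double complex $D^j\otimes\Lambda^i{\bb C}^m$, with total degree $j-i$ and differentials $\db$ and $d(\lambda)$. Taking $\db$-cohomology first, we find that its total cohomology in degree $n-i$ is $H_i(\lambda)$.

Let $E^j$ be the module of germs at $\lambda$ of $(0,j)$-forms $u$ with $u$ and $\db u$ square integrable. By cutting off and mollifying we see that $D^j\to E^j$ is onto. Its kernel consists of forms vanishing near $\lambda$, and so admits multiplication by $e_i=(\bar\lambda_i-\bar z_i)/|\lambda-z|^2$. As $\sum(\lambda_i-z_i)e_i=1$, the Koszul complex of this kernel is exact. We may thus replace $D^j$ by $E^j$ without changing the total cohomology. But the $E^j$ resolve the ring ${\cl O}_\lambda$ of holomorphic germs, whose Koszul homology is ${\bb C}$ in degree zero. Therefore $H_n(\lambda)\cong{\bb C}$ and the other $H_i(\lambda)$ vanish.
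\end{proof}

The Levi form of a smooth domain $\{\rho<0\}$ is the restriction of the complex Hessian of $\rho$ to the complex tangent space of the boundary. It has $m-1$ eigenvalues, which are all positive for the ball.

\begin{thm}\label{exist}
For a bounded domain $V$, there is a module with the properties stated in the conclusion of Theorem \ref{build} in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\partial V$ is smooth, the Levi form has at least $m-1-q$ positive eigenvalues at every point, and $q\le n\le m-q$;
\item[\rm(b)] $m=2$ and $n=1$;
\item[\rm(c)] $V$ is pseudoconvex, and $n=0$ or $n=m$.
\end{itemize}
\end{thm}

\begin{proof}
In (a) and (b) take $\varphi=0$. Call a complex of closed operators compact in degree $j$ if the common domain of the differential and its adjoint, in the graph norm, embeds compactly in $L^j$. The cohomology in degree $j$ is then finite dimensional, and the differentials into and out of degree $j$ have closed ranges and compact minimal solution operators.

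For any bounded $V$ the maximal complex is compact in degree $m$, where the domain in question is the Sobolev space $W^1_0(V)$. In case (a) the Levi form has at least $m-j$ positive eigenvalues whenever $j>q$. This is condition $Z(j)$, which implies the subelliptic estimate of order $1/2$ and hence compactness in degree $j$ (Kohn and H\"ormander; see \cite{FK}). So, if we put $q=1$ in case (b), the maximal complex is compact in all degrees $j>q$ in both cases. The antilinear Hodge star from $(0,j)$-forms to $(0,m-j)$-forms carries $\db_{\min}$ to $\pm\db_{\max}^{\,*}$. Hence the minimal complex is compact in all degrees $j<m-q$.

It follows that $B$ is closed and that \eqref{cx} has finite dimensional cohomology outside degree $n$. Moreover, the minimal solution operators $S$, from degree $n+1$ to $n$, and $S'$, from degree $n$ to $n-1$, are compact. For $u\in Z$ and $v\in B$ we have
\[
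(I-P_Z)\bar z_iu=S(d\bar z_i\wedge u),\qquad
\bar z_iv=\db(\bar z_iS'v)-d\bar z_i\wedge S'v .
\]
Since $\db(\bar z_iS'v)\in B$, Theorem \ref{build} applies.

In (c), let $n=0$, so that $B=0$. Composing a smooth strictly plurisubharmonic exhaustion with a rapidly increasing convex function, we obtain $\varphi$ with complex Hessian at least $c(z)I$, where $c\ge1$ is continuous and tends to infinity at $\partial V$. By H\"ormander's estimate \cite[Lemma 4.4.1]{H}, every closed $f\in L^j$, $j\ge1$, equals $\db v$ for some $v$ with $\|v\|^2\le C\int|f|^2c^{-1}e^{-\varphi}$. Thus \eqref{cx} is exact in positive degrees, and
\[
\|(I-P_Z)\bar z_iu\|^2\le C\int_V|u|^2c^{-1}e^{-\varphi},\qquad u\in Z .
\]
By Montel's theorem the right side tends to zero along weakly null sequences in $Z$, and Theorem \ref{build} applies again. For $n=m$ take the transposed module.
\end{proof}

In case (a) with $n=0$ we recover the Bergman module of a strongly pseudoconvex domain.

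\section{Continuation of Koszul Cycles}

Let $U\subset{\bb C}^m$ be a domain, $1\le a\le m-1$ and $N=m-a$. A \emph{figure of order $a$ in $U$} consists of holomorphic coordinates $(z,t)\in{\bb C}^a\times{\bb C}^N$ on an open subset of ${\bb C}^m$, a polydisk $D\subset{\bb C}^a$ centered at $0$, a bounded convex domain $\Delta\subset{\bb C}^N$ and a nonempty open set $\Delta_0\subset\Delta$. We require that the chart contain $\ovl D\times\ovl\Delta$ and that
\[
(\partial D\times\ovl\Delta)\cup(\ovl D\times\ovl\Delta_0)\subset U ,
\]
where $\partial D$ is the full topological boundary. The \emph{hull} of the figure is $D\times\Delta$.

Suppose $\partial U$ is smooth near $x$ and the Levi form of $U$ has at least $a$ negative eigenvalues at $x$. Then $U$ contains figures of order $a$ whose hulls are arbitrarily small neighborhoods of $x$. Indeed, in suitable coordinates centered at $x$, a defining function satisfies $\rho(z,0)=-|z|^2+o(|z|^2)$ and $\partial\rho/\partial\re t_1>0$. Take $D$ small, then $\Delta$ a small ball about $0$, and then $\Delta_0$ a much smaller ball about a point $(-\delta,0,\dots,0)$ of $\Delta$.

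Fix a figure. Choose $r<1$ so close to $1$ that $\widehat F=r^{-1}D\times\Delta$ lies in the chart and the connected open set
\[
F=\bigl((r^{-1}D\setminus r^2\ovl D)\times\Delta\bigr)\cup(r^{-1}D\times\Delta_0)
\]
lies in $U$. Put $A=D\setminus r\ovl D$. We will use two extension theorems.
\begin{itemize}
\item (Rothstein; see \cite{Siu2}.) An analytic subset of $F$, all of whose irreducible components have dimension greater than $N$, is the intersection with $F$ of an analytic subset of $\widehat F$.
\item (Siu \cite{Siu1}; see also \cite{Siu2}.) A coherent sheaf on $F$, whose local sections extend uniquely across analytic sets of dimension at most $N$, is the restriction of a coherent sheaf on $\widehat F$.
\end{itemize}
The second applies to every reflexive sheaf when $a\ge2$.

For a polydisk $W\subset\Delta$, let $R_W$ be the ring of functions on $D\times W$ that are finite sums $\sum c_i(t)g_i(z,t)$ with $c_i\in{\cl O}(W)$ and $g_i\in{\cl O}(D\times\Delta)$. It is an integral domain.

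\begin{lem}\label{good}
Let ${\cl T}$ be a coherent sheaf of rank zero on $F$. Call a polydisk $W\subset\Delta$ good if some nonzero $h\in R_W$ annihilates ${\cl T}$ on $A\times W$. Then the union of the good polydisks is connected and dense in $\Delta$. Moreover, there is a good polydisk $W_0\subset\Delta_0$ for which $h$ can be chosen to annihilate ${\cl T}$ on all of $D\times W_0$.
\end{lem}

\begin{proof}
Write the support of ${\cl T}$ as $S_1\cup S_2$, where the components of $S_1$ have dimension greater than $N$ and $\dim S_2\le N$. By Rothstein's theorem and Cartan's Theorem A, some nonzero $g\in{\cl O}(\widehat F)$ vanishes on $S_1$.

Let $E$ be the set of $t\in\Delta$ such that some point of $S_2\cap(\ovl A\times\{t\})$ is not isolated in its fiber for the projection $S_2\to\Delta$. It is closed, since fiber dimension is upper semicontinuous and $\ovl A$ is compact. Decompose $S_2$ into countably many complex manifolds on each of which the projection has constant rank. An uncountable fiber must meet one on which the rank is less than $N$. So $E$ is covered by countably many complex manifolds of dimension less than $N$, and $\Delta\setminus E$ is connected and dense.

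Let $t\in\Delta\setminus E$. Then $S_2\cap(\ovl A\times\{t\})$ is finite, and near each of its points the projection of $S_2$ is a finite map. Hence, on $S_2$ near each of these points, $z_1$ satisfies a monic polynomial equation with coefficients holomorphic near $t$. The product of these polynomials and $g$ vanishes on the support of ${\cl T}$ near $\ovl A\times\{t\}$. By the Nullstellensatz and compactness, a power of it annihilates ${\cl T}$ near that set. So $t$ lies in a good polydisk. The same argument over $\Delta_0$, with $\ovl D$ in place of $\ovl A$, gives $W_0$.
\end{proof}

Any two good polydisks are therefore joined by a chain of overlapping ones. Consider a property of polydisks that is inherited by smaller ones. To prove it for all good polydisks, it suffices to prove it for $W_0$ and to show that it passes from a polydisk $W'$ to any good $W\supset W'$. The next lemma supplies that step.

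Let ${\cl M}$ be a Hilbert module. We write ${\bb H}^k$ for hypercohomology with coefficients in ${\cl K}$, and ${\bb H}^k_W$ for the relative group ${\bb H}^k(D\times W,A\times W)$. There is an exact sequence of $R_W$-modules
\begin{equation}\label{les}
{\bb H}^{k-1}(A\times W)\overset{\delta}{\longrightarrow}{\bb H}^k_W\longrightarrow{\bb H}^k(D\times W)\longrightarrow{\bb H}^k(A\times W)\overset{\delta}{\longrightarrow}{\bb H}^{k+1}_W ,
\end{equation}
compatible with shrinking $W$. The usual proof of the Dolbeault lemma shows that the sheaves ${\cl O}(K_n)$ have no higher cohomology on products of disks and annuli. In particular, every element of ${\bb H}^{-n}(D\times W)$ is the class $[u]$ of an \emph{$n$-cycle}, that is, a holomorphic map $u\colon D\times W\to K_n$ with $du=0$. This class vanishes if and only if $u=dv$ with $v$ holomorphic.

\begin{lem}\label{kron}
Let $k\le a-m$, $W'\subset W$ and $\omega\in{\bb H}^k_W$. If the restriction of $\omega$ to $W'$ is annihilated by a nonzero element of $R_{W'}$, then $\omega$ is annihilated by a nonzero element of $R_W$.
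\end{lem}

\begin{proof}
Cover $A$ by the $a$ sets obtained from $D$ by replacing one factor by the corresponding annulus. The \v Cech complex of this cover of $A\times W$, augmented by the sections over $D\times W$, computes the relative cohomology of ${\cl O}(K_n)$. By Laurent expansion, this vanishes except in degree $a$. There it is a space $Q_n$ of Laurent series in $z$ with all exponents negative and coefficients in ${\cl O}(W,K_n)$. Hence ${\bb H}^k_W$ is the homology of the complex $Q_\bullet$ in degree $a-k\ge m$, and is either zero or a subspace of $Q_m$. Taking scalar components of the Laurent coefficients, we obtain ${\cl O}(W)$-linear maps $\ell_\nu\colon{\bb H}^k_W\to{\cl O}(W)$ that have no common kernel and are compatible with shrinking $W$.

Suppose $\sum c_ig_i\ne0$ annihilates the restriction of $\omega$, with $c_i\in{\cl O}(W')$. Then $(c_i)$ solves the linear system
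\[
\sum_i c_i\,\ell_\nu(g_i\omega)=0\qquad\text{for all }\nu .
\]
The coefficients lie in the fraction field of ${\cl O}(W)$, which is a subfield of that of ${\cl O}(W')$. So the solution space over the larger field is spanned by solutions with entries in ${\cl O}(W)$. For at least one such solution $(c_i')$ we have $\sum c_i'g_i\ne0$, and this function annihilates $\omega$.
\end{proof}

By a meromorphic section of a coherent sheaf we mean a section of its tensor product with the sheaf of meromorphic functions. On a connected set, such sections satisfy the identity theorem. The hull in the following result is allowed to meet the essential spectrum.

\begin{pro}\label{ext}
Suppose that $U$ is disjoint from $\sigma_e({\cl M})$, that $n$ is the largest degree with $b_n\ne0$ on $U$, and that $n>m-a$. Then ${\cl H}_n$ has a meromorphic frame on $F$. Given a meromorphic section $\sigma$ of ${\cl H}_n$ on $F$, every $t$ in a dense open subset of $\Delta$ lies in a polydisk $W$ with the following property: there are an $n$-cycle $u$ on $D\times W$ and a nonzero $g\in R_W$ such that $u$ defines the meromorphic section $g\sigma$ on $A\times W$.
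\end{pro}

\begin{proof}
If $a\ge2$, the double dual of ${\cl H}_n$ extends to $\widehat F$ by Siu's theorem, and Theorem A gives the frame. If $a=1$, then $n=m$ and ${\cl H}_m\subset{\cl O}(K_m)$. A bounded linear map $K_m\to{\bb C}^{b_m}$ that is injective on $H_m(\lambda)$ at one generic point induces a generic isomorphism ${\cl H}_m\to{\cl O}^{b_m}$, which gives the frame.

Let ${\cl E}$ be the coherent sheaf of meromorphic sections generated over ${\cl O}$ by $\sigma$ and the image of ${\cl H}_n$. Let ${\cl T}$ be the direct sum of the ${\cl H}_i$ with $i>n$ and the kernel and cokernel of ${\cl H}_n\to{\cl E}$. It has rank zero. We prove the stated property for all polydisks $W$ that are good for ${\cl T}$.

Let $h\in R_W$ be as in Lemma \ref{good}. For $W'\subset W$ consider the natural map
\[
\gamma\colon{\bb H}^{-n}(A\times W')\longrightarrow\Gamma(A\times W',{\cl H}_n)\longrightarrow\Gamma(A\times W',{\cl E}).
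\]
By the hypercohomology spectral sequence, the kernel and cokernel of the first arrow are filtered by subquotients of cohomology groups of the ${\cl H}_i$, one for each $i>n$. Those of the second arrow are annihilated by $h^2$. Replacing $h$ by $h^{m+2}$, we may assume that $h$ annihilates the kernel and cokernel of $\gamma$ for every $W'\subset W$. For $W=W_0$ the same reasoning applies with $D$ in place of $A$, so $W_0$ has the property.

Now let $W$ be good, and suppose $W'\subset W$ has the property, with data $u'$ and $g'$. Choose $\xi\in{\bb H}^{-n}(A\times W)$ with $\gamma\xi=h\sigma$. On $A\times W'$ we have $\gamma(g'\xi-h[u'])=0$, and hence $hg'\xi=h^2[u']$. The right side extends to $D\times W'$, so by \eqref{les} the function $hg'$ annihilates the restriction to $W'$ of $\delta\xi\in{\bb H}^{1-n}_W$. Since $1-n\le a-m$, Lemma \ref{kron} provides a nonzero $g''\in R_W$ with $\delta(g''\xi)=0$. Thus $g''\xi$ comes from an $n$-cycle on $D\times W$, and this cycle defines $g''h\sigma$.
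\end{proof}

\section{Levi Obstructions---Nondegenerate Points}

In this section and the next, $V$ is a bounded domain with smooth connected boundary $X$, and ${\cl M}$ is any Hilbert module with $\sigma_e({\cl M})\subset X$. We do not assume essential reductivity. The $b_n$ are the Betti numbers on $V$. The exterior $V^\infty={\bb C}^m\setminus\ovl V$ is connected and unbounded. Hence all the ${\cl H}_n$ have rank zero on $V^\infty$, and the Koszul complex is exact on a dense open subset of it.

\begin{pro}\label{van}
Suppose the Levi form has at least $p$ positive eigenvalues at $x\in X$, and let $u$ be an $n$-cycle on a neighborhood of $x$, with $n\ge m-p$. Then the meromorphic section of ${\cl H}_n$ defined by $u$ vanishes on the part of $V$ near $x$.
\end{pro}

\begin{proof}
Let $G$ be a connected neighborhood of $x$ on which $u$ is defined, with $G\cap V$ connected. If $p=0$, then $n=m$. In that case $u$ vanishes wherever the complex is exact, and so on all of $G$.

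If $p\ge1$, choose a figure of order $p$ in $V^\infty$ whose hull contains $x$ and lies in $G$. Apply Lemma \ref{good} to ${\cl T}=\bigoplus_i{\cl H}_i$. Replacing $h$ by $h^{m+1}$, we may assume for each good $W$ that $h$ annihilates every ${\bb H}^k(A\times W')$ with $W'\subset W$. For $W_0$ we may assume that it also annihilates ${\bb H}^{-n}(D\times W_0)$.

We claim that for every good $W$, the class $[u]\in{\bb H}^{-n}(D\times W)$ is annihilated by a nonzero element of $R_W$. This is true for $W_0$. Let $W$ be good, and suppose $g'[u]=0$ over $W'\subset W$, with $0\ne g'\in R_{W'}$. By \eqref{les}, $h[u]$ is the image of some $\omega\in{\bb H}^{-n}_W$. Over $W'$ the element $g'\omega$ has image zero, so it comes from ${\bb H}^{-n-1}(A\times W')$ and is annihilated by $h$. Since $-n\le p-m$, Lemma \ref{kron} gives a nonzero $g\in R_W$ with $g\omega=0$. Then $gh[u]=0$, which proves the claim.

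The hull meets $V$, so $D\times W$ meets $V$ for some good $W$. The meromorphic section therefore vanishes on an open subset of $G\cap V$, and hence on all of it.
\end{proof}

Proposition \ref{ext} uses negative eigenvalues to produce cycles, and Proposition \ref{van} uses positive ones to make them vanish. We now combine the two.

\begin{lem}\label{comb}
Let a figure of order $a$ in $V$ be given. Suppose that for each $t$ in a nonempty open subset of $\Delta$ there is a path from $\partial D\times\{t\}$ to a point $x\in X\cap(D\times\{t\})$, lying in $V\cap(D\times\{t\})$ apart from its endpoints, such that the Levi form at $x$ has at least $p$ positive eigenvalues. Then $b_n=b_{m-n}=0$ whenever $n>m-a$ and $n\ge m-p$.
\end{lem}

\begin{proof}
If $b_n\ne0$ for such an $n$, we may take $n$ to be the largest degree with $b_n\ne0$. By Proposition \ref{ext} there are $t$ in the given open set, a polydisk $W$ containing $t$, and an $n$-cycle $u$ on $D\times W$ whose meromorphic section is nonzero on $A\times W$. This section vanishes near the end of the path by Proposition \ref{van}. By the identity theorem it vanishes near the whole path, and hence on the connected set $A\times W$. This is a contradiction. Applying the result to ${\cl M}^t$ gives $b_{m-n}=0$.
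\end{proof}

\begin{thm}\label{nondeg}
Suppose that at some point of $X$ the Levi form is nondegenerate and has $s\ge1$ negative eigenvalues. Then $b_n=0$ unless
\[
\min(s,m-s)\le n\le\max(s,m-s).
\]
If $m=2s$ and the Levi form has at least $s+1$ negative eigenvalues at some other point, then all the $b_n$ vanish.
\end{thm}

\begin{proof}
Take a figure of order $s$ in $V$ whose hull contains the first point and is so small that the Levi form has $p=m-1-s$ positive eigenvalues throughout its intersection with $X$. The set of $t$ for which $D\times\{t\}$ meets $V^\infty$ is open and nonempty. For such $t$, follow a segment from $\partial D\times\{t\}$ toward a point of $V^\infty$ in $D\times\{t\}$ until it first meets $X$. Lemma \ref{comb} now gives the first assertion.

If $m=2s$, it remains to show that $b_s=0$. Suppose not. Then $s$ is the largest degree with a nonzero Betti number for both ${\cl M}$ and ${\cl M}^t$. The bilinear duality between their Koszul complexes induces a pairing of their $s$th homology sheaves, which is perfect at generic points of $V$. Take a figure of order $s+1$ in $V$ whose hull contains the second point. Proposition \ref{ext} applies to both modules. It gives meromorphic sections $\sigma$ and $\sigma'$ on $F$ with $\langle\sigma,\sigma'\rangle\not\equiv0$. It also gives a polydisk $W$ such that $D\times W$ meets $V^\infty$, and cycles $u$ and $u'$ on $D\times W$ that define $g\sigma$ and $g'\sigma'$ on $A\times W$, with $g$ and $g'$ nonzero.

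The function $\langle u,u'\rangle$ is holomorphic on $D\times W$ and is not identically zero. But it vanishes at every $\lambda$ where the complex is exact, since there $u(\lambda)$ is a boundary and $u'(\lambda)$ is a cycle. Such points fill an open subset of $D\times W$, a contradiction.
\end{proof}

\section{Levi Obstructions---Folds}

When $m$ is odd, the two middle degrees escape Theorem \ref{nondeg}. To reach them we look at the points where the signature changes. Call $x\in X$ a \emph{fold} if the Levi form at $x$ has a kernel of complex dimension one, and the differential of the Levi determinant does not vanish identically on that kernel. The determinant changes sign at a fold. So near a fold with $s-1$ negative eigenvalues there are nondegenerate points with $s-1$ and with $s$ negative eigenvalues.

\begin{thm}\label{fold}
If $m=2s-1\ge3$ and $X$ has a fold with $s-1$ negative eigenvalues, then all the $b_n$ vanish.
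\end{thm}

\begin{proof}
Choose holomorphic coordinates $(\tau,w,\zeta,\eta)\in{\bb C}\times{\bb C}\times{\bb C}^{s-1}\times{\bb C}^{s-2}$ centered at the fold, in which $V$ is given by $\re\tau<\psi(\im\tau,w,\zeta,\eta)$, where $\psi$ and $d\psi$ vanish at $0$. Absorbing pluriharmonic terms into $\tau$ and diagonalizing the Levi form, we arrange that the quadratic part of $\psi(0,w,\zeta,\eta)$ is $|\zeta|^2-|\eta|^2$ and that
\[
\psi(0,w,0,0)=|w|^2\re(\beta w)+O(|w|^4).
\]
At the point of $X$ over $(0,w,0,0)$, the Levi determinant is a nonzero constant times $\re(\beta w)$, up to $O(|w|^2)$. The fold condition thus says that $\beta\ne0$, and we may take $\beta=1$.

Now dilate the four variables by $\varepsilon,\varepsilon^{1/3},\varepsilon^{1/2},\varepsilon^{1/2}$. All the remaining terms of $\psi$ have weight greater than one. So as $\varepsilon\to0$ the rescaled function converges, in $C^2$ on compact sets, to
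\[
|w|^2\re w+|\zeta|^2-|\eta|^2 .
\]
Put $v=w-\frac12$ and $f(v)=(|v|^2-1)(1+\re v)$. Then $\partial\db f=1+2\re v=\partial\db(|w|^2\re w)$, so $|w|^2\re w-f(v)$ is the real part of a polynomial in $v$. Subtracting this polynomial from $\tau$, we obtain a coordinate $\kappa$ in which the limit domain is
\begin{equation}\label{model}
\re\kappa<f(v)+|\zeta|^2-|\eta|^2 .
\end{equation}
On the closed unit disk $f\ge-2$, on the unit circle $f=0$, and $f(-\frac34)=-\frac7{64}$. Set
\begin{align*}
D&=\{(v,\zeta):|v|<1,\ |\zeta_i|<2\},\\
\Delta&=\{(\kappa,\eta):-3<\re\kappa<-\tfrac1{16},\ |\im\kappa|<1,\ |\eta|<\tfrac18\},
\end{align*}
and let $\Delta_0$ be the part of $\Delta$ where $\re\kappa<-\frac52$. Then \eqref{model} holds on the compact set $(\partial D\times\ovl\Delta)\cup(\ovl D\times\ovl\Delta_0)$. For small $\varepsilon$ we therefore have a figure of order $s$ in $V$.

Fix $(\kappa,\eta)$ near $(-\frac5{64},0)$, and consider the segment $v=-\frac34$, $\zeta=(\theta,0,\dots,0)$, with $\theta$ decreasing from $2$ to $0$. It starts on $\partial D$. At its other end \eqref{model} is strictly reversed, so for small $\varepsilon$ it has a first point $x$ on $X$. At boundary points with $v=-\frac34$, the Levi form of \eqref{model} in the variables $(v,\zeta,\eta)$ is $\operatorname{diag}(\frac12,-I,I)$. Hence for small $\varepsilon$ the Levi form at $x$ has $s-1$ positive eigenvalues. Lemma \ref{comb}, with $a=s$ and $p=s-1$, gives $b_n=b_{m-n}=0$ for $n\ge s$. This covers every degree.
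\end{proof}

\section{$K$-Homology Classes of Hilbert Modules}

Let $X$ again be the smooth connected boundary of a bounded domain $V$, and let $q$ be the largest number of negative Levi eigenvalues at a point of $X$. We call $X$ \emph{generic} if it satisfies two conditions:
\begin{itemize}
\item[$(*)$] at every point, at most $q$ Levi eigenvalues are nonpositive;
\item[$(**)$] the nondegenerate points and the folds together form a connected dense subset of $X$.
\end{itemize}

\begin{pro}\label{gen}
Conditions $(*)$ and $(**)$ hold for a residual set of smooth embeddings of any closed connected $(2m-1)$-manifold in ${\bb C}^m$. If $(**)$ holds, then for each $s$ with $1\le s\le q$ there is a fold with $s-1$ negative eigenvalues.
\end{pro}

\begin{proof}
The Levi form can be varied freely by varying the $2$-jet of the embedding, and the Hermitian matrices of corank $c$ form a manifold of codimension $c^2$. The $3$-jets of corank one that are not folds have codimension three, since the derivative of the determinant along a null coordinate $w$ can be varied freely by adding $|w|^2\re(\beta w)$ to a defining function. By Thom's transversality theorem, the embeddings transverse to all these manifolds form a residual set. For such an embedding, the points excluded in $(**)$ form a closed set that is a finite union of submanifolds of codimension at least three. This gives $(**)$. At a degenerate point, transversality provides a direction along which all the zero eigenvalues become negative. This gives $(*)$.

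If there were no fold with $s-1$ negative eigenvalues, the set in $(**)$ would split into two relatively open parts, one with at least $s$ negative eigenvalues and one with at most $s-1$ nonpositive ones. The first is nonempty by density. The second contains a point of $X$ farthest from the origin. This contradicts connectedness.
\end{proof}

\begin{thm}\label{main}
Let $X=\partial V$ be generic. For nonnegative integers $b_0,\dots,b_m$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] they are the Betti numbers on $V$ of an essentially reductive Hilbert module with $X_{\cl M}=X$;
\item[\rm(ii)] they are the Betti numbers on $V$ of a Hilbert module with $\sigma_e({\cl M})\subset X$;
\item[\rm(iii)] $b_n=0$ unless $q\le n\le m-q$.
\end{itemize}
In particular, the set of indices of such modules is
\[
J=\begin{cases}
{\bb Z}&\text{if }2q<m,\\
\{k\in{\bb Z}:(-1)^qk\ge0\}&\text{if }2q=m,\\
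\{0\}&\text{if }2q>m.
\end{cases}
\]
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Proposition \ref{gen}, for each $1\le s\le q$ there is a fold with $s-1$ negative eigenvalues, and hence a nondegenerate point with $s$ of them. If $q=0$, then (iii) is vacuous. If $0<2q\le m$, it follows from Theorem \ref{nondeg} with $s=q$. If $2q>m$, all the $b_n$ vanish, by Theorem \ref{nondeg} with $s=m/2$ when $m$ is even and by Theorem \ref{fold} when $m$ is odd.

Assume (iii). By $(*)$, Theorem \ref{exist}(a) provides a module for each $n$ with $q\le n\le m-q$. Take the direct sum of $b_n$ copies of each. Then add a commuting normal tuple with spectrum and essential spectrum $X$, whose Koszul complex is exact off $X$. This gives (i).
\end{proof}

Suppose now that $X$ is diffeomorphic to a sphere. Let $S=(S_1,\dots,S_m)$ be an essentially normal tuple, meaning that all $[S_i,S_j]$ and $[S_i^*,S_j]$ are compact, with joint essential spectrum $X$. For $\lambda\in V$, the operator $d(\lambda)+d(\lambda)^*$ formed from $S$ is Fredholm from even to odd degrees. Denote its index by $\operatorname{ind}S$. When the $S_i$ commute, this is the index on $V$ considered above.

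\begin{cor}\label{lift}
Let $X$ be a generic $(2m-1)$-sphere in ${\bb C}^m$. The index identifies $K_1(X)$ with ${\bb Z}$, and the classes of essentially reductive Hilbert modules correspond exactly to $J$. An essentially normal tuple $S$ with essential spectrum $X$ is a compact perturbation of a commuting tuple if and only if $\operatorname{ind}S\in J$.
\end{cor}

\begin{proof}
Up to a positive scalar factor, the symbol of $d(\lambda)+d(\lambda)^*$ is the pullback of the Bott generator under the map $z\mapsto(\lambda-z)/|\lambda-z|$ from $X$ to the unit sphere. This map has degree one, so the symbol generates $K^1(X)$. By \cite{BDF}, the index is therefore an isomorphism of $K_1(X)$ onto ${\bb Z}$, and two such tuples with the same index are unitarily equivalent modulo the compacts. Now apply Theorem \ref{main}.
\end{proof}

All three cases occur among hypersurfaces that are invariant under the torus, as are the spectra of the weighted shifts in \cite{D}. For $0\le q\le m-1$ let
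\[
X_q=\Bigl\{z:\sum_{i\le q}\bigl(|z_i|^4-|z_i|^2\bigr)+\sum_{i>q}|z_i|^2=1\Bigr\}.
\]
The radial derivative of the left side is positive on $X_q$, so $X_q$ is a star-shaped sphere. Its Levi form is positive on the tangent vectors whose first $q$ coordinates vanish, so at most $q$ eigenvalues are nonpositive.

Fix $1\le s\le q$. For $0<r\le\frac14$, consider the point of $X_q$ with $z_s=\sqrt r$, $z_i=1/\sqrt2$ for $s<i\le q$, $z_m>0$ and all other coordinates zero. In the first $m-1$ coordinates the Levi form is diagonal. Its entries are $-1$ for $i<s$, $+1$ for $i>s$, and
\[
4r-1+\frac{r(1-2r)^2}{1+\frac14(q-s)+r-r^2}
\]
for $i=s$. This last entry changes sign and has derivative greater than $3$. Where it vanishes, the curve is tangent to the kernel, so we have a fold with $s-1$ negative eigenvalues. The proof of Theorem \ref{main} used only $(*)$ and these folds. Hence that theorem and Corollary \ref{lift} hold for $X_q$. On $X_1\subset{\bb C}^2$, for instance, the class of index $-1$ comes from an essentially reductive module but its inverse does not. The example in the introduction is $X_2\subset{\bb C}^3$.

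Finally, for pairs of operators we can dispense with regularity.

\begin{thm}\label{pairs}
Let $X\subset{\bb C}^2$ be a compact set whose complement has exactly two components, each with boundary $X$, and let $V$ be the bounded one. The indices on $V$ of the essentially reductive Hilbert modules with $X_{\cl M}=X$ are all the integers if $V$ is pseudoconvex, and exactly the nonpositive integers if it is not.
\end{thm}

\begin{proof}
These indices are attained by direct sums of the modules in Theorem \ref{exist}(b) and (c) with a normal pair whose spectrum and essential spectrum are $X$.

Suppose $V$ is not pseudoconvex. By the characterization of pseudoconvexity in terms of Hartogs figures \cite{DG}, $V$ contains a figure of order one whose hull is not contained in $V$. The hull meets $X$, and hence meets the unbounded component $V^\infty$. If $b_2\ne0$, Proposition \ref{ext} gives a nonzero $2$-cycle on a set $D\times W$ that meets $V^\infty$. But a $2$-cycle vanishes wherever the complex is exact, which is the case on a dense open subset of $V^\infty$. So $b_2=0$. Passing to ${\cl M}^t$ gives $b_0=0$, and the index is $-b_1\le0$.
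\end{proof}

\end{document}
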